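\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\uu}{\mathbf u}
\newcommand{\bb}{\mathbf b}
\newcommand{\ub}{\overline{\mathbf u}}
\newcommand{\pp}{\mathfrak p}
\newcommand{\lv}{\mathfrak l}
\newcommand{\C}{\mathcal C}
\newcommand{\E}{\mathcal E}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Barb}{\operatorname{Bar}^{\bullet}}
\newcommand{\Exts}{\operatorname{Ext}^{\frac\infty2+\bullet}}
\newcommand{\Lemma}{\textbf{Lemma:}\ }
\newcommand{\Theorem}{\textbf{Theorem:}\ }
\newcommand{\Prop}{\textbf{Proposition:}\ }
\newcommand{\Cor}{\textbf{Corollary:}\ }
\newcommand{\Def}{\textbf{Definition:}\ }
\newcommand{\Rem}{\textbf{Remark:}\ }
\newcommand{\dok}{\par\medskip\noindent\textbf{Proof.}\ }

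\title[The character of semiinfinite cohomology]
{The character of semiinfinite cohomology of finite quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Thirty years ago S.~Arkhipov defined semiinfinite cohomology of
associative algebras and calculated it for the trivial module over
Lusztig's finite quantum group $\uu$ at a $p$-th root of unity (see
[Ar1], Theorem 4.5). The answer is
\begin{equation}\label{formula}
\ch\Bigl(\bigoplus_{\lambda\in X}
\Exts_{\C}(k,k\langle p\lambda\rangle),t\Bigr)=
\frac{t^{-N}e^{2p\rho}\sum_{w\in W}t^{2l(w)}}
{\prod_{\alpha\in R^+}(1-e^{p\alpha}t^2)(1-e^{p\alpha}t^{-2})},
\end{equation}
where $N$ is the number of positive roots. It confirmed on the level of
characters B.~Feigin's conjecture relating this cohomology to
distributions on the nilpotent cone. The conjecture itself was proved
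in [Ar2], and R.~Bezrukavnikov and L.~Positselski later gave a
categorical approach to it (see [BP]).

\subsection{}
Our aim is an elementary proof of (\ref{formula}) which quotes no
cohomological result about quantum groups.

The proof in [Ar1] replaces $\uu$ by an associated graded algebra,
changes resolutions, and passes through two spectral sequences. The
shortest variant known to us is summarized in [Ar2], 3.2. There $\uu$
is degenerated to an algebra in which $\uu^+$ and $\uu^-$ commute, and
the semiinfinite cohomology of the two algebras is compared by a
spectral sequence. Both proofs leave the main cancellation to the
theorem of Ginzburg and Kumar on the cohomology of $\uu^{\pm}$ (see
[GK], Theorem 2.5).

We make two simplifications. First, the main cancellation is reduced
to a calculation in $\mathfrak{sl}_2$ (Lemma~\ref{rankone}): one twists
a module by a single Lusztig automorphism. Neither the center of the
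quantum group nor the linkage principle is involved. Second, the
formula is read off from the complex that defines semiinfinite
cohomology (Proposition~\ref{layers}). So we need no auxiliary
semiinfinite cohomology and no theorem on independence of resolutions.
All that is taken from the theory of quantum groups is listed in
\ref{facts}: the triangular decomposition, the PBW base with its
commutation rule, and the automorphisms $T_i$. The homological tools
are Shapiro's lemma, the K\"unneth formula and the long exact sequence.

The theorem in [Ar1] is stated with no lower bound on $p$, but its proof
assumes $p>2(h-1)$, where $h$ is the Coxeter number (see [Ar1], 4.4.4).
We prove (\ref{formula}) for all $p>h$ and show that it is false for
$p\le h$. Thus the proof covers every case in which the statement
holds.

\subsection{}
The paper is arranged as follows. The second section contains the
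preliminaries. In the third section we find the homology of $\uu^+$,
and in the fourth we deduce (\ref{formula}). Appendix~A deals with
$p\le h$.

Several of the ideas are borrowed. Proposition~\ref{homology} is the
theorem of Ginzburg and Kumar, and the use of the PBW filtration in its
proof is theirs. Weight arguments like Lemma~\ref{congruence} go back
to Kostant [Ko] and, modulo $p$, to [AJ] and [FP]. The statement of
Lemma~\ref{rankone} also follows from the linkage principle, which is
proved in [AJS] by means of Verma modules twisted by Lusztig's
automorphisms. Our direct proof is in the spirit of the rank one
arguments of Aribaud [A] and Demazure [D] for the Bott--Kostant theorem.
The graded complex in Proposition~\ref{layers} corresponds to the first
term of the spectral sequence in [Ar2], 3.2, and for Lie algebras to
that of the ``split and flip'' spectral sequence in [BMP]. The final
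parity argument is Arkhipov's.

\section*{Notation}

\begin{itemize}
\item $(a_{ij})$ is a Cartan matrix of finite type, and
$d_i\in\{1,2,3\}$ are the least positive integers making $(d_ia_{ij})$
symmetric.
\item $R\supset R^+$ are the roots and the positive roots,
$N=|R^+|=\dim\mathfrak n^-$, $\alpha_i$ are the simple roots,
$(\alpha_i|\alpha_j)=d_ia_{ij}$, and $2\rho$ is the sum of $R^+$.
\item $X$ is the weight lattice, $Y^+\subset X$ is the monoid generated
by the $\alpha_i$, and $\hgt:X\to\Q$ is the linear function with
$\hgt\alpha_i=1$.
\item $W$ is the Weyl group, with simple reflections $s_i$, length
function $l$ and longest element $w_0$.
\item $h=1+\max_{\alpha\in R}\langle\rho,\alpha^\vee\rangle$ is the
largest of the Coxeter numbers of the components of $R$.
\item $p>1$ is an integer prime to the nonzero $a_{ij}$ (so $p$ is odd),
$\zeta$ is a primitive $p$-th root of unity, $k=\Q(\zeta)$, and
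$\sigma=(p-1)2\rho$.
\item The $pX$-part of a series $\sum_\lambda f_\lambda e^\lambda$ is
the sum of its terms with $\lambda\in pX$.
\end{itemize}

\section{Finite quantum groups}

Here we state the facts to be quoted and draw their first consequences.

\subsection{}\label{facts}
The finite quantum group $\uu$ is the subalgebra generated by $E_i$,
$F_i$, $K_i^{\pm1}$ in Lusztig's quantum group with divided powers at
$v=\zeta$. It is $X$-graded, with $E_i$, $F_i$, $K_i$ of weights
$\alpha_i$, $-\alpha_i$, $0$. The $K_i$ commute, and
\[
K_ixK_i^{-1}=\zeta^{(\alpha_i|\beta)}x\quad(x\in\uu_\beta),\qquad
E_iF_j-F_jE_i=\delta_{ij}\frac{K_i-K_i^{-1}}{\zeta^{d_i}-\zeta^{-d_i}}.
\]
The subalgebras $\uu^+$, $\uu^-$, $\uu^0$ are generated by the $E_i$,
the $F_i$ and the $K_i^{\pm1}$ respectively. We put
$\bb^\pm=\uu^0\uu^\pm$ and write $\ub^\pm$ for the augmentation ideal
of $\uu^\pm$. We use the following three facts.

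\smallskip
(a) (See [L], \S8, and [AJS], 1.3.) Multiplication identifies both
$\uu^-\otimes\uu^0\otimes\uu^+$ and $\uu^+\otimes\uu^0\otimes\uu^-$
with $\uu$. The map $E_i\mapsto F_i$ extends to an isomorphism
$\uu^+\to\uu^-$.

\smallskip
(b) (See [L], \S8, and [DCK], 1.7.) There are an ordering
$\beta_1,\dots,\beta_N$ of $R^+$ and elements $E_{\beta_j}\in\uu^+$ of
weight $\beta_j$, with $E_{\beta_j}^p=0$, such that the monomials
\[
E^a=E_{\beta_1}^{a_1}\cdots E_{\beta_N}^{a_N},\qquad 0\le a_j<p,
\]
form a base of $\uu^+$. For $i<j$ there is $q_{ji}\in k^\times$ such
that $E_{\beta_j}E_{\beta_i}-q_{ji}E_{\beta_i}E_{\beta_j}$ is a linear
combination of monomials in $E_{\beta_{i+1}},\dots,E_{\beta_{j-1}}$
(the Levendorskii--Soibelman rule).

\smallskip
(c) (See [L], \S3.) For each $i$ there is an automorphism $T_i$ of
$\uu$ which takes $\uu_\beta$ to $\uu_{s_i\beta}$ and satisfies
\[
T_iE_i=-F_iK_i,\quad T_iF_i=-K_i^{-1}E_i,\quad
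T_iK_j=K_jK_i^{-a_{ij}},\quad T_iE_j\in\uu^+\ \ (j\ne i).
\]
(Lusztig's formulas for $T_i$ on these generators and on the $F_j$
involve divided powers of order at most $|a_{ij}|<p$, so $T_i$ does
preserve $\uu$.)

\subsection{}
For a graded subalgebra $A\subset\uu$ containing $\uu^0$, let $\C(A)$
be the category of finite dimensional $X$-graded $A$-modules $M$ in
which $K_i$ acts on $M_\lambda$ by $\zeta^{(\alpha_i|\lambda)}$.
Morphisms preserve the grading. We put $\C=\C(\uu)$. Note that
$\C(\bb^+)$ is just the category of finite dimensional graded
$\uu^+$-modules; $k_\mu$ denotes its one dimensional object of weight
$\mu$. For $\gamma\in pX$ the shift is defined by
$M\langle\gamma\rangle_\mu=M_{\gamma+\mu}$.

Order $\Z_{\ge0}^N$ lexicographically, and define $E^a$ for all
$a\in\Z_{\ge0}^N$ by the formula in (b). Thus $E^a=0$ if some
$a_j\ge p$. Put $c(a,b)=\prod_{i<j}q_{ji}^{a_jb_i}$. This function is
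multiplicative in each argument.

\subsubsection{}\label{leading}
\Lemma $E^aE^b-c(a,b)E^{a+b}$ is a linear combination of monomials
$E^d$ with $d<a+b$.

\dok
The content of a word in the $E_{\beta_j}$ is the vector of
multiplicities of its letters. By (b), putting two adjacent letters in
the right order multiplies the word by $q_{ji}$ and adds words of
smaller content. The lexicographic order is a well-ordering, so the
claim follows by induction on the content. \qed

\subsubsection{}\label{norm}
\Cor Let $\tau=(p-1,\dots,p-1)$. A free graded $\uu^+$-module
$F\in\C(\bb^+)$ is injective, and multiplication by $E^\tau$ gives
isomorphisms
\[
(F/\ub^+F)_{\lambda-\sigma}\longrightarrow(F^{\uu^+})_\lambda,
\]
where $F^{\uu^+}$ is the subspace killed by $\ub^+$.

\dok
The element $E^\tau$ spans the highest component of $\uu^+$, of weight
$\sigma$. So $\ub^+$ kills it on both sides. Let $(y,x)$ be the
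coefficient of $E^\tau$ in $yx$. If $E^a$ is the largest monomial in
$x\ne0$, then $(E^{\tau-a},x)\ne0$ by Lemma~\ref{leading}. Hence
$x\mapsto(\,\cdot\,,x)$ is an isomorphism of left modules
$\uu^+\to(\uu^+)^*$, up to a shift of grading. The module $(\uu^+)^*$
is injective and its invariants are one dimensional. So the invariants
of $\uu^+$ are $kE^\tau$, and both claims follow. \qed

\subsection{}\label{parity}
\Lemma Let $K$ be a finite dimensional complex with a finite filtration
by subcomplexes. If the cohomology of $\gr K$ lies in degrees of one
parity, then $\dim H^n(K)=\dim H^n(\gr K)$ for all $n$.

\dok
Use induction on the length of the filtration. The connecting maps in
the long exact sequences change parity, so they vanish. \qed

\section{Homology of the algebra $\uu^+$}

Let $B$ be the normalized bar complex of $\uu^+$:
\[
B^{-n}=(\ub^+)^{\otimes n},\qquad
d[x_1|\dots|x_n]=\sum_{s=1}^{n-1}(-1)^s[x_1|\dots|x_sx_{s+1}|\dots|x_n].
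\]
Its weight components $B_\beta$ are finite dimensional and vanish for
$\beta\notin Y^+$. In this section we calculate the series
\[
\chi(t)=\sum_{\beta,n}\dim H^{-n}(B_\beta)\,e^\beta t^n,
\]
that is, the character of $\Tor^{\uu^+}_\bullet(k,k)$.

\subsection{}\label{degeneration}
\Lemma The complexes $B_\beta$ have finite filtrations such that
\[
\sum_{\beta,n}\dim H^{-n}(\gr B_\beta)\,e^\beta t^n=
\prod_{\alpha\in R^+}\frac{1+e^\alpha t}{1-e^{p\alpha}t^2}.
\]

\dok
Filter the base vectors $[E^{a^1}|\dots|E^{a^n}]$ by the sum
$a^1+\dots+a^n\in\Z_{\ge0}^N$. By Lemma~\ref{leading} this is a
filtration by subcomplexes, and in the differential of $\gr B$ the
product $E^aE^b$ is replaced by $c(a,b)E^{a+b}$. Since $c$ is
bimultiplicative, the map
\[
[E^{a^1}|\dots|E^{a^n}]\longmapsto
\prod_{s<s'}c(a^s,a^{s'})\cdot[y^{a^1}|\dots|y^{a^n}]
\]
identifies $\gr B$ with the bar complex of the commutative algebra
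$\bigotimes_jk[y_j]/(y_j^p)$, where $y_j$ has weight $\beta_j$. Over
$k[y]/(y^p)$ the module $k$ has a free resolution of rank one in each
degree, with differentials $y,y^{p-1},y,y^{p-1},\dots$. It remains to
apply the K\"unneth formula. \qed

\subsection{}\label{congruence}
\Lemma Let $p>h$. The weights $w\rho$, $w\in W$, are distinct modulo
$pX$. For each $w$ exactly one subset $S\subset R^+$ has sum congruent
to $\rho-w\rho$ modulo $pX$. This subset has $l(w)$ elements and its
sum equals $\rho-w\rho$.

\dok
Consider the sets $D\subset R$ containing exactly one root from each
pair $\pm\alpha$, and let $\nu(D)$ be half the sum of $D$. These are the
sets $(R^+\setminus S)\cup(-S)$ with $S\subset R^+$, and
$\nu(D)=\rho-\sum_{\alpha\in S}\alpha$. The group $W$ permutes them.
All the statements follow once we show that $\nu(D)\equiv w\rho$
implies $D=wR^+$. Applying $w^{-1}$, we may take $w=1$.

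For any $D$ and any root $\alpha$ we have
$\langle\nu(D),\alpha^\vee\rangle\le h-1$. Indeed, after moving both
$D$ and $\alpha$ by $W$ we may assume $\alpha^\vee$ dominant, and then
$\langle\nu(D),\alpha^\vee\rangle\le\langle\rho,\alpha^\vee\rangle$.
Taking $\alpha=\pm\alpha_i$, we see that
$\langle\rho-\nu(D),\alpha_i^\vee\rangle$ lies between $2-h$ and $h$.
This number is divisible by $p$, so it is zero. Thus $\nu(D)=\rho$, and
$S$ is empty. \qed

\subsection{}\label{rankone}
The next statement is the main step. It holds for every $p$.

\medskip\noindent
\Lemma If $H^\bullet(B_{-\lambda})\ne0$, then
$\lambda+\rho\in W\rho+pX$.

\dok
Suppose there are counterexamples. They lie in $-Y^+$, so we can choose
one, $\lambda$, of maximal height. As $\lambda\ne0$ and
$(\lambda|\lambda)>0$, there is an $i$ with
$\langle\lambda,\alpha_i^\vee\rangle<0$.

Consider the subalgebras
\[
\pp=\bigoplus_{0\le a<p}F_i^a\,\bb^+,\qquad
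\lv=\bigoplus_{0\le a,j<p}F_i^a\,\uu^0E_i^j .
\]
The components of $\pp$ of weights outside $\Z\alpha_i$ form an ideal
with quotient $\lv$. So we may regard $M\in\C(\lv)$ as a $\pp$-module
and put $\E(M)=\Ext^\bullet_{\C(\pp)}(M,k)$. The module
$Z(\mu)=\pp\otimes_{\bb^+}k_\mu$ belongs to $\C(\lv)$. As $\pp$ is free
over $\bb^+$, Shapiro's lemma gives
\begin{equation}\label{shapiro}
\E(Z(\mu))=\Ext^\bullet_{\C(\bb^+)}(k_\mu,k)=H^\bullet(B_{-\mu})^*.
\end{equation}

Put $q=\zeta^{d_i}$, a primitive $p$-th root of unity. The Casimir
element
\[
\Omega=(q-q^{-1})^2F_iE_i+qK_i+q^{-1}K_i^{-1}
=(q-q^{-1})^2E_iF_i+q^{-1}K_i+qK_i^{-1}
\]
is central in $\lv$. It acts on $Z(\lambda+j\alpha_i)$ by the scalar
$\omega_j=q^{n+2j}+q^{-n-2j}$, where
$n=\langle\lambda+\rho,\alpha_i^\vee\rangle$. If $\omega_j=\omega_0$,
then $j\equiv0$ or $j\equiv-n$ modulo $p$. In that case
$\lambda+j\alpha_i+\rho$ is congruent modulo $pX$ to $\lambda+\rho$ or
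to $s_i(\lambda+\rho)$, so it is not in $W\rho+pX$. By (\ref{shapiro})
and the maximality of $\lambda$,
\begin{equation}\label{higher}
\E(Z(\lambda+j\alpha_i))=0\quad
\text{whenever $j>0$ and $\omega_j=\omega_0$.}
\end{equation}

For $\mu\in\lambda+\Z\alpha_i$ let $\Pi(\mu)$ be the generalized
$\omega_0$-eigenspace of $\Omega$ in $\lv\otimes_{\uu^0}k_\mu$. The
submodules $\lv E_i^j\otimes k_\mu$ filter $\lv\otimes_{\uu^0}k_\mu$
with quotients $Z(\mu+j\alpha_i)$, $0\le j<p$. So $\Pi(\mu)$ is
filtered by those of these quotients on which $\Omega$ acts by
$\omega_0$. Since $s_i\lambda\in\lambda+\Z_{>0}\alpha_i$, we obtain
from (\ref{higher})
\[
\E(\Pi(\lambda))\cong\E(Z(\lambda))\ne0,\qquad \E(\Pi(s_i\lambda))=0.
\]

On the other hand, by \ref{facts}(c) the automorphism $T_i$ preserves
$\pp$, $\lv$ and $\uu^0$, and it interchanges the two expressions for
$\Omega$. Twisting the action by $T_i$ and the grading by $s_i$ is an
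autoequivalence of $\C(\pp)$. It fixes $k$ and takes
$\lv\otimes_{\uu^0}k_\lambda$ to $\lv\otimes_{\uu^0}k_{s_i\lambda}$,
hence $\Pi(\lambda)$ to $\Pi(s_i\lambda)$. Therefore
$\E(\Pi(\lambda))\cong\E(\Pi(s_i\lambda))$, a contradiction. \qed

\subsection{}\label{homology}
\Prop For $p>h$
\[
\chi(t)=\frac{\sum_{w\in W}e^{\rho-w\rho}\,t^{l(w)}}
{\prod_{\alpha\in R^+}(1-e^{p\alpha}t^2)}.
\]

\dok
By Lemma~\ref{rankone} the left hand side, like the right hand side,
has terms only in the classes $\rho-w\rho+pX$. By
Lemma~\ref{congruence} these classes are distinct, and the only term of
$\prod_{\alpha\in R^+}(1+e^\alpha t)$ in the class of $\rho-w\rho$ is
$e^{\rho-w\rho}t^{l(w)}$. For $\beta$ in this class,
Lemma~\ref{degeneration} now shows that the cohomology of $\gr B_\beta$
is given by the coefficient of $e^\beta$ on the right hand side. It
lies in degrees congruent to $l(w)$ modulo $2$, so Lemma~\ref{parity}
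applies. \qed

\section{The standard complex and its character}

In this section we filter the standard complex by weights and prove
(\ref{formula}).

\subsection{}
For $L\in\C$ the restricted bar resolution $P=\Barb(\uu,\bb^+,L)$ has
the terms
\[
P^{-n}=\uu\otimes_{\bb^+}V^n,\qquad
V^n=\underbrace{(\uu/\bb^+)\otimes_{\bb^+}\dots\otimes_{\bb^+}
(\uu/\bb^+)}_{n}\otimes_{\bb^+}L,
\]
and the usual bar differential. By \ref{facts}(a) we have
$\uu/\bb^+=\ub^-\otimes\bb^+$ as a right $\bb^+$-module. Hence
$P^{-n}=\uu^-\otimes(\ub^-)^{\otimes n}\otimes L$, and as a complex of
$\uu^-$-modules $P$ is the ordinary normalized bar resolution of $L$.
In the same way, for $M\in\C$ the complex $Q=\Barb(\uu,\bb^-,M)$ is,
over $\uu^+$, the normalized bar resolution of $M$. Put
\[
B^-(L)=P/\ub^-P,\qquad B^+(M)=Q/\ub^+Q.
\]
These are the bar complexes computing $\Tor^{\uu^-}_\bullet(k,L)$ and
$\Tor^{\uu^+}_\bullet(k,M)$.

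\subsubsection{}
\Def (see [Ar1], 4.1.2)
$\Exts_\C(L,M)=H^\bullet(\Hom^\bullet_\C(P,Q))$.

\medskip
The left hand side of (\ref{formula}) means
$\sum_{\gamma\in pX,\,n\in\Z}
\dim\Ext_\C^{\frac\infty2+n}(k,k\langle\gamma\rangle)\,e^\gamma t^n$.
The right hand side is expanded in powers of the $e^{p\alpha}$.

\subsection{}\label{layers}
\Prop The complex $\Hom^\bullet_\C(P,Q)$ is finite dimensional and has
a finite filtration with
\[
\gr\Hom^\bullet_\C(P,Q)=\bigoplus_{\lambda\in X}
\Hom^\bullet_k\bigl(B^-(L)_\lambda,\,B^+(M)_{\lambda-\sigma}\bigr).
\]

\dok
Let $m_1>m_2>\dots$ be the heights of the weights of $P$. Let
$P_j\subset P$ be the $\uu$-submodule generated by the weight vectors
of height at least $m_j$, and put $P_0=0$. The $P_j$ are subcomplexes,
and their union is $P$. We have $P_j^{-n}=\uu\otimes_{\bb^+}V^n_j$,
where $V^n_j\subset V^n$ is the $\bb^+$-submodule spanned by the weight
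vectors of height at least $m_j$.

Thus $P_j/P_{j-1}$ is induced from its part of height $m_j$, which is a
subcomplex killed by $\ub^+$. In height $m_j$ the space $P_j$ coincides
with $P$, and $P_{j-1}$ coincides with $\ub^-P$. Therefore, as
complexes,
\[
P_j/P_{j-1}=\bigoplus_{\hgt\lambda=m_j}
\uu\otimes_{\bb^+}B^-(L)_\lambda ,
\]
with $\ub^+$ acting on $B^-(L)_\lambda$ by zero.

Filter $\Hom^\bullet_\C(P,Q)$ by the subcomplexes of maps vanishing on
$P_j$. Their intersection is zero. The terms of $Q$ are free over
$\uu^+$, so by Corollary~\ref{norm} the functor
$\Hom_\C(\uu\otimes_{\bb^+}V,Q^s)=\Hom_{\C(\bb^+)}(V,Q^s)$ is exact in
$V$. Hence the $j$-th quotient of the filtration is
\[
\Hom^\bullet_\C(P_j/P_{j-1},Q)=\bigoplus_{\hgt\lambda=m_j}
\Hom^\bullet_k\bigl(B^-(L)_\lambda,(Q^{\uu^+})_\lambda\bigr).
\]
By the same corollary, multiplication by $E^\tau$ is an isomorphism of
complexes $B^+(M)_{\lambda-\sigma}\to(Q^{\uu^+})_\lambda$.

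A summand can be nonzero only if $\lambda\in\mu-Y^+$ and
$\lambda-\sigma\in\mu'+Y^+$ for some weights $\mu$ of $L$ and $\mu'$ of
$M$. There are finitely many such $\lambda$, and each summand is finite
dimensional. So the filtration is finite and the complex is finite
dimensional. \qed

\subsection{}\label{answer}
\Theorem For $p>h$
\[
\ch\Bigl(\bigoplus_{\lambda\in X}
\Exts_{\C}(k,k\langle p\lambda\rangle),t\Bigr)=
\frac{t^{-N}e^{2p\rho}\sum_{w\in W}t^{2l(w)}}
{\prod_{\alpha\in R^+}(1-e^{p\alpha}t^2)(1-e^{p\alpha}t^{-2})}.
\]

\dok
Take $L=k$ and $M=k\langle\gamma\rangle$ with $\gamma\in pX$. Then
$B^+(M)_\mu=B_{\mu+\gamma}$, and $B^-(k)_{-\beta}\cong B_\beta$ by
\ref{facts}(a). So the graded complex of Proposition~\ref{layers} is
\[
\bigoplus_{\beta+\beta'+\sigma=\gamma}
\Hom_k^\bullet(B_\beta,B_{\beta'}).
\]
The character of its cohomology, summed over $\gamma$, is the $pX$-part
of $e^\sigma\chi(t)\chi(t^{-1})$. By Proposition~\ref{homology}
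\[
e^\sigma\chi(t)\chi(t^{-1})=
\frac{e^{2p\rho}\sum_{w,y\in W}e^{-w\rho-y\rho}\,t^{l(w)-l(y)}}
{\prod_{\alpha\in R^+}(1-e^{p\alpha}t^2)(1-e^{p\alpha}t^{-2})}.
\]
Since $-w\rho=ww_0\rho$, Lemma~\ref{congruence} shows that
$w\rho+y\rho\in pX$ only for $y=ww_0$. In that case $w\rho+y\rho=0$ and
$l(w)-l(y)=2l(w)-N$. Hence the $pX$-part is the series in the
statement. All powers of $t$ in it have the parity of $N$, so by
Lemma~\ref{parity} the standard complex has the same character of
cohomology as the graded one. \qed

\subsubsection{}
\Rem Proposition~\ref{layers} also gives the embedding of conformal
blocks from [Ar1], 5.3. Take for $L$ the simple module $L_\sigma$ of
highest weight $\sigma$, and take $M=k$. Only $\lambda=\sigma$
contributes, and the standard complex is $k$ in degree $0$. By
additivity, a trivial direct summand of a module $V$ embeds into the
dual of $\Ext_\C^{\frac\infty2+0}(V\otimes L_\sigma,k)$. This dual is
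the space $\Tor^\C_{\frac\infty2+0}(k,V\otimes L_\sigma)$ of [Ar1],
5.1.

\appendix
\section{Roots of unity of small order}

Here we check that the bound in Theorem~\ref{answer} cannot be lowered.

\subsection{}
\Prop For $p\le h$ the formula (\ref{formula}) is false, even at $t=-1$.

\dok
Lemma~\ref{degeneration} and Proposition~\ref{layers} hold for all $p$,
and Euler characteristics do not change on passing to $\gr$. So at
$t=-1$ the left hand side of (\ref{formula}) is the $pX$-part of
\[
e^\sigma\prod_{\alpha\in R^+}\frac{(1-e^\alpha)^2}{(1-e^{p\alpha})^2}
=\frac{(-1)^Ne^{2p\rho}\,\Delta}{\prod_{\alpha\in R^+}(1-e^{p\alpha})^2},
\qquad \Delta=\prod_{\alpha\in R}(1-e^\alpha).
\]
Thus (\ref{formula}) at $t=-1$ says that the $pX$-part of $\Delta$
equals $|W|$. This implies $m(R)=1$, where $m(R)$ is the mean value of
$\Delta/|W|$ on the finite group $\Hom(X/pX,\mathbf C^\times)$. The
number $m(R)$ is multiplicative over the components of $R$. It is
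therefore enough to show that for irreducible $R$ it equals $1$, $0$ or
$p$ according as $p>h$, $p<h$ or $p=h$. The first case follows from
Theorem~\ref{answer}.

Let $p<h$. Write a point of the finite group as $x=\exp(2\pi i\xi)$
with $\xi\in\Hom(X,\frac1p\Z)$. The value $\Delta(x)$ is unchanged when
$\xi$ is moved by the affine Weyl group, so we may take $\xi$ in the
closed fundamental alcove. If $\Delta(x)\ne0$, then no root is integral
on $\xi$. Hence $\alpha_j(\xi)\ge1/p$ for all $j$, while $\theta(\xi)<1$
for the highest root $\theta$. As $\hgt\theta=h-1$, this gives
$h-1<p$, a contradiction. So $m(R)=0$.

Let $p=h$. Since $p$ is odd, $R$ has type $A_{p-1}$. The finite group
consists of the $p^{p-1}$ diagonal matrices $x\in SL_p$ with $x^p=1$.
The value $\Delta(x)=\prod_{i\ne j}(1-x_i/x_j)$ is nonzero exactly when
the entries are all the $p$-th roots of unity in some order. There are
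$p!=|W|$ such matrices, and $\Delta(x)=p^p$ for each of them. So
$m(R)=p$. \qed

\section*{References}

\begingroup
\parindent=0pt
\parskip=2pt

[A] F.~Aribaud. \textit{Une nouvelle d\'emonstration d'un th\'eor\`eme
de R.~Bott et B.~Kostant.} Bull. Soc. Math. France \textbf{95} (1967),
205--242.

[AJ] H.H.~Andersen, J.C.~Jantzen. \textit{Cohomology of induced
representations for algebraic groups.} Math. Ann. \textbf{269} (1984),
487--525.

[AJS] H.H.~Andersen, J.C.~Jantzen, W.~Soergel. \textit{Representations
of quantum groups at a $p$-th root of unity and of semisimple groups in
characteristic $p$: independence of $p$.} Ast\'erisque \textbf{220}
(1994).

[Ar1] S.M.~Arkhipov. \textit{Semiinfinite cohomology of quantum
groups.} Preprint q-alg/9601026 (1996).

[Ar2] S.M.~Arkhipov. \textit{A proof of Feigin's conjecture.} Preprint
q-alg/9712010 (1997).

[BMP] P.~Bouwknegt, J.~McCarthy, K.~Pilch. \textit{Semi-infinite
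cohomology in conformal field theory and 2d gravity.} Preprint
hep-th/9209034 (1992).

[BP] R.~Bezrukavnikov, L.~Positselski. \textit{On semi-infinite
cohomology of finite-dimensional graded algebras.} Compositio Math.
\textbf{146} (2010), 480--496; arXiv:0803.3252.

[D] M.~Demazure. \textit{A very simple proof of Bott's theorem.}
Invent. Math. \textbf{33} (1976), 271--272.

[DCK] C.~De~Concini, V.~Kac. \textit{Representations of quantum groups
at roots of 1.} In: Operator algebras, unitary representations,
enveloping algebras, and invariant theory, Progr. Math. \textbf{92},
Birkh\"auser (1990), 471--506.

[FP] E.~Friedlander, B.~Parshall. \textit{Cohomology of infinitesimal
and discrete groups.} Math. Ann. \textbf{273} (1986), 353--374.

[GK] V.~Ginzburg, S.~Kumar. \textit{Cohomology of quantum groups at
roots of unity.} Duke Math. J. \textbf{69} (1993), 179--198.

[Ko] B.~Kostant. \textit{Lie algebra cohomology and the generalized
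Borel--Weil theorem.} Ann. of Math. \textbf{74} (1961), 329--387.

[L] G.~Lusztig. \textit{Quantum groups at roots of 1.} Geom. Dedicata
\textbf{35} (1990), 89--113.

\endgroup

\end{document}
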